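\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2.1cm,top=2.3cm,right=2.1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Triebel--Lizorkin capacities without reverse doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $0<\beta<1$ and $0<p<\infty$, the
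Haj{\l}asz--Triebel--Lizorkin $(\beta,p,q)$-capacities of an arbitrary condenser
are comparable for all $0<q\le\infty$. The measure need not be doubling.
For doubling measures and $p>1$ we obtain two-sided formulas relating the
relative and the potential Triebel--Lizorkin capacities, and we identify the
volume growth needed for their comparability. We also show that the
associated capacity density conditions self-improve in every complete space
with a doubling measure, which answers a question of Canto and V\"ah\"akangas.
\end{abstract}

\maketitle

\section{Introduction}

A capacity usually retains only a part of the information carried by the
function space behind it. The Triebel--Lizorkin scale in $\R^n$ is a classical
example: the spaces change with the parameter $q$, but their global capacities
are comparable. This goes back to Adams \cite{Adams},
Jawerth, P\'erez and Welland \cite{JPW}, and Netrusov \cite{Netrusov};
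see \cite[Chapter~4]{AH}.

Our setting is a metric measure space $(X,d,\mu)$, and we are concerned with
three quantities:
\begin{itemize}
\item the Haj{\l}asz--Triebel--Lizorkin capacity $\cp^\beta_{p,q}(E,G,\Omega)$
of a condenser $E\subset G$, with the energy measured in an open set $\Omega$,
\item the potential capacity $\Cp^\beta_{p,q}(E)$,
\item its truncation $\Cp^\beta_{p,q}(E;r)$, in which only scales up to $r$ are used.
\end{itemize}
See Definitions~\ref{d.cap} and~\ref{d.Cap}.
Lehrb\"ack, Mohanta and V\"ah\"akangas \cite[Theorem~1.1]{LMV} proved that
\begin{equation}\label{e.LMV}
\cp^\beta_{p,q}(E,2B,\Lambda B)\simeq \Cp^\beta_{p,q}(E)
\end{equation}
for balls $B$ of radius $r<\diam(X)/80$ and compact sets $E\subset\ol B$,
when $0<\beta<1$, $1<p<\infty$, $1<q\le\infty$ and $\Lambda\ge41$.
Their measure is doubling and reverse doubling, and it is required to satisfy
\begin{equation}\label{e.sigma}
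\frac{\mu(B(x,r))}{\mu(B(x,t))}\le c_\sigma\Bigl(\frac rt\Bigr)^\sigma,
\qquad x\in X,\quad 0<r<t\le2\diam(X),
\end{equation}
with some $\sigma>\beta p$.

Our first theorem describes both sides of \eqref{e.LMV} for every doubling
measure, every $q>0$ and every $\Lambda\ge2$. It involves the integral
\[
T(x,r)=\int_r^{2\diam(X)}\biggl(\frac{t^{\beta p}}{\mu(B(x,t))}\biggr)^{1/(p-1)}\frac{dt}{t},
\]
with the convention $\infty^{1-p}=0$. In its last two parts we assume that the
annulus on which the test functions vanish is not degenerate, in the sense that
\begin{equation}\label{e.annulus}
\mu(\Lambda B\setminus 2B)\ge\kappa\,\mu(B)
\end{equation}
for a constant $0<\kappa\le1$.

\begin{theorem}\label{t.main}
Let $\mu$ be doubling, and let $0<\beta<1$, $1<p<\infty$, $0<q,\tau\le\infty$
and $2\le\Lambda<\infty$.
\begin{itemize}
\item[\textup{(a)}] If $B=B(x,r)$, $r\le\diam(X)$, and $E\subset\ol B$ is compact, then
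\begin{align*}
\cp^\beta_{p,q}(E,2B,\Lambda B)&\simeq
\min\bigl\{\Cp^\beta_{p,\tau}(E;r),\ \cp^\beta_{p,q}(\ol B,2B,\Lambda B)\bigr\},\\
\Cp^\beta_{p,q}(E)&\simeq\min\bigl\{\Cp^\beta_{p,\tau}(E;r),\ T(x,r)^{1-p}\bigr\},
\end{align*}
with constants depending only on $\beta,p,q,\tau$ and the doubling constant.
\item[\textup{(b)}] If in addition $B$ satisfies \eqref{e.annulus}, then
$\cp^\beta_{p,q}(E,2B,\Lambda B)\simeq\Cp^\beta_{p,\tau}(E;r)$ and
\[
\Cp^\beta_{p,\tau}(E)\simeq\min\bigl\{\cp^\beta_{p,q}(E,2B,\Lambda B),\ T(x,r)^{1-p}\bigr\},
\]
with constants depending also on $\Lambda$ and $\kappa$.
\item[\textup{(c)}] Suppose that all balls of radius less than $\diam(X)/8$ satisfy
\eqref{e.annulus} with the same $\kappa$. If \eqref{e.sigma} holds for some
$\sigma>\beta p$, then \eqref{e.LMV} holds uniformly for these balls and all
compact $E\subset\ol B$. If $X$ is complete, the converse is also true.
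\end{itemize}
\end{theorem}

The hypothesis on annuli in (c) is valid for all $\Lambda\ge4$ if $\mu$ is reverse
doubling, and for all $\Lambda>2$ if $X$ is connected; see Section~\ref{s.prelim}.
Thus Theorem~\ref{t.main} contains \cite[Theorem~1.1]{LMV}, and it shows that in
complete spaces the condition $\sigma>\beta p$ is necessary there.
The comparison \eqref{e.LMV} can fail for $\Lambda=2$ even in $\R^n$,
by \cite[Example~4.4]{LMV}.

In \cite{LMV} the independence of the relative capacity on $q$ is a consequence
of \eqref{e.LMV}, a minimax theorem and a Muckenhoupt--Wheeden inequality, and
so it inherits all the assumptions above. Ihnatsyeva, Mohanta and
V\"ah\"akangas \cite{IMV} transferred that result to Gagliardo type energies.
For such energies, Agarwal \cite{Agarwal} recently obtained $q$-independent
estimates, including small $p$ and $q$, for condensers formed by two concentric
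balls, with a doubling and reverse doubling measure. Our second theorem
requires nothing of the condenser and no growth condition on the measure.

\begin{theorem}\label{t.indep}
Let $0<\beta<1$, $0<p<\infty$ and $0<q\le\infty$. There is a constant
$C=C(\beta,q)$ such that in every metric measure space $X$ we have
\[
\cp^\beta_{p,\infty}(E,G,\Omega)\le\cp^\beta_{p,q}(E,G,\Omega)
\le C^p\cp^\beta_{p,\infty}(E,G,\Omega)
\]
for all sets $E\subset G\subset X$ and all open sets $\Omega\subset X$.
\end{theorem}

Theorem~\ref{t.indep} is proved in Section~\ref{s.indep}. It comes from a purely
metric statement, Theorem~\ref{t.pointwise}: a test function with
Haj{\l}asz gradient $g$ can be replaced by another test function, which has a
fractional gradient whose $l^q$-norm is at most $Cg$ \emph{at every point}.
The construction uses the distances to the sets $\{g\le2^j\}$.
Chaining through these sets is an idea from Haj{\l}asz's proof of the Sobolev
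embedding \cite{Hajlasz}, and decompositions along level sets are familiar
from the atomic approach to Euclidean capacities \cite{Netrusov,AH}.

In Section~\ref{s.infimal} the same distances lead to an auxiliary capacity
$\Gamma_R$, which we compare with the relative capacity.
In Section~\ref{s.potential} we show that $\Gamma_R$ is comparable to the
potential capacities and prove Theorem~\ref{t.main}. Along the way we obtain the
$q$-independence of $\Cp^\beta_{p,q}(E)$ for all sets $E$, all $q>0$ and all
doubling measures. In \cite[Theorem~9.3]{LMV} this is proved for compact sets and
$q\ge1$, under \eqref{e.sigma} with $\sigma>\beta$.
Section~\ref{s.content} completes the classification: for $0<p\le1$ the place
of the potential capacity is taken by a Hausdorff content.

Section~\ref{s.density} deals with capacity density conditions. Their
self-improvement was discovered by Lewis \cite{Lewis} in $\R^n$. Canto and
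V\"ah\"akangas \cite{CV} proved it for Haj{\l}asz capacities in complete
geodesic spaces, and asked in their introduction whether completeness and
connectedness suffice. The self-improvement results in \cite{CILV,LMV,IMV} rest
on \cite{CV} and are also stated in geodesic spaces. For the related
self-improvement of fractional Hardy inequalities in doubling spaces, see
Eriksson-Bique and Kline \cite{EBK}. We give a direct proof that works in
every complete space with a doubling measure, connected or not; see
Theorem~\ref{t.density} and Corollary~\ref{c.improve}. This answers the
question in \cite{CV}. It also removes the assumptions $\sigma>\beta p$ and $q>1$
from the characterization by Hausdorff contents in \cite[Theorem~11.4]{LMV}.

\section{Preliminaries}\label{s.prelim}

By a metric measure space we mean a metric space $(X,d)$ with at least two
points, together with a complete Borel measure $\mu$ that is positive and finite
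on every open ball $B=B(x,r)$. A ball comes with a center and a finite radius,
$tB=B(x,tr)$, and $\ol B$ is the closure of $B$. We put
$\dist(x,\emptyset)=\inf\emptyset=\infty$ and $a_+=\max\{a,0\}$.
The notation $a\simeq b$ means that $C^{-1}a\le b\le Ca$.
Functions are defined everywhere, and we do not identify functions
that agree almost everywhere.

The measure is \emph{doubling} if $\mu(2B)\le c_\mu\mu(B)$ for all balls.
This is assumed only where we say so. It has the following standard consequences.
The noncentered maximal operator $M^*$ is bounded on $L^p(X)$ for $p>1$
\cite[Theorem~3.13]{BB}. If $X$ is complete, then closed bounded sets are compact
\cite[Proposition~3.1]{BB}. If $X$ is unbounded, then $\mu(X)=\infty$: when
$d(x,x_k)\ge1$ grows fast enough, the balls $B(x_k,d(x,x_k)/2)$ are
disjoint and have measure at least $c_\mu^{-2}\mu(B(x,1))$.
We also use the $5r$-covering lemma \cite[Lemma~1.7]{BB}, by which a family of
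balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that
the balls $5B_i$ cover the union of the family.

Let $\mu$ be doubling, $B=B(x,r)$ and $r<\diam(X)/8$. The reverse doubling
condition of \cite{LMV} gives $\mu(2B)\le c_R\mu(4B)$ with $c_R<1$, and hence
\eqref{e.annulus} for $\Lambda\ge4$ and $\kappa=1-c_R$. If $X$ is connected and
$\Lambda>2$, let $\lambda=\min\{\Lambda,4\}$ and take $z$ with
$d(x,z)=(1+\lambda/2)r$. Then $B(z,(\lambda/2-1)r)\subset\Lambda B\setminus2B$,
and \eqref{e.annulus} holds with $\kappa=\kappa(c_\mu,\Lambda)$.

Let $0<\beta\le1$, $0<p<\infty$, $0<q\le\infty$, and let $\Omega\subset X$ be open.
Following \cite{KYZ}, we call a sequence of measurable functions
$g_k\colon\Omega\to[0,\infty]$, $k\in\Z$, a \emph{fractional gradient} of $u$ in
$\Omega$ if
\begin{equation}\label{e.frac}
|u(x)-u(y)|\le d(x,y)^\beta(g_k(x)+g_k(y))
\quad\text{whenever } 2^{-k-1}\le d(x,y)<2^{-k}
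\end{equation}
and $x,y\in\Omega$ lie outside a fixed null set. The infimum of
$\|(g_k)\|_{L^p(\Omega;l^q)}=\bigl\|\,\|(g_k)\|_{l^q}\bigr\|_{L^p(\Omega)}$
over such sequences is denoted by $|u|_{\dot M^\beta_{p,q}(\Omega)}$.

\begin{definition}\label{d.cap}
Let $E\subset G\subset X$. A function $u\colon X\to\R$ is \emph{admissible} for
$(E,G)$ if it is continuous, $u\ge1$ on $E$, and $u=0$ on $X\setminus G$. We set
\[
\cp^\beta_{p,q}(E,G,\Omega)=\inf\bigl\{|u|^p_{\dot M^\beta_{p,q}(\Omega)}:
u\text{ is admissible for }(E,G)\bigr\}.
\]
\end{definition}

With $G=2B$ and $\Omega=\Lambda B$ this is the relative capacity of
\cite[Definition~4.2]{LMV}.

We call $g\colon X\to[0,\infty]$ a \emph{pointwise gradient} of $u\colon X\to\R$ if
\[
|u(x)-u(y)|\le d(x,y)^\beta(g(x)+g(y))\qquad\text{for all distinct }x,y\in X.
\]
Then
\begin{equation}\label{e.single}
|u|_{\dot M^\beta_{p,\infty}(\Omega)}=\inf\bigl\{\|g\|_{L^p(\Omega)}:
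g\text{ is a measurable pointwise gradient of }u\bigr\}.
\end{equation}
Indeed, given $g$, take $g_k=g$. Given $(g_k)$, take $g=\infty$ outside $\Omega$
and on the exceptional null set, and $g=\sup_kg_k$ elsewhere.

\section{$q$-independence for arbitrary condensers}\label{s.indep}

In this section $0<\beta<1$. The measure does not appear until the final step.
We begin with two elementary lemmas. For $a,t>0$ put
\[
\omega(a,t)=\min\{a^\beta,a^{\beta-1}t\},\qquad\omega(0,t)=0.
\]
This is nondecreasing in $t$, and $\omega(a,t)\le t^\beta$.

\begin{lemma}\label{l.omega}
If $a,b\ge0$ and $|a-b|\le t$, then $|a^\beta-b^\beta|\le\omega(a,t)+\omega(b,t)$.
Moreover, for $0<q<\infty$ and $a\ge0$,
\[
\sum_{k\in\Z}\bigl(2^{k\beta}\omega(a,2^{-k})\bigr)^q\le C(\beta,q).
\]
\end{lemma}

\begin{proof}
Let $a>b$. Then $b^\beta\ge a^{\beta-1}b$, so
$a^\beta-b^\beta\le a^{\beta-1}(a-b)\le\omega(a,t)$.
For $a>0$ we have $2^{k\beta}\omega(a,2^{-k})=\min\{(2^ka)^\beta,(2^ka)^{\beta-1}\}$,
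so the sum splits into two convergent geometric series with terms at most $1$.
\end{proof}

The second lemma provides a partition of unity.

\begin{lemma}\label{l.partition}
For a sequence $a=(a_j)_{j\in\Z}$ in $[0,\infty)$ that vanishes for all large $j$, let
\[
\theta_j(a)=\min\Bigl\{1,\sum_{i\ge j}a_i\Bigr\},\qquad
\phi_j(a)=\theta_j(a)-\theta_{j+1}(a).
\]
Then $\sum_j|\phi_j(a)-\phi_j(b)|\le2\sum_j|a_j-b_j|$ for any two such sequences.
\end{lemma}

\begin{proof}
Note that
\begin{equation}\label{e.phi}
\phi_j(a)=\min\Bigl\{a_j,\Bigl(1-\sum_{i>j}a_i\Bigr)_+\Bigr\}.
\end{equation}
It is enough to estimate the sum over $j\ge J$ for a fixed $J$. This sum involves
only coordinates with index at least $J$, and $a$ and $b$ differ in finitely many
of them. Changing them one at a time, we may assume that $b$ is obtained from
$a$ by adding $t>0$ to one coordinate $a_i$, $i\ge J$.
By \eqref{e.phi}, the numbers $\phi_j$ with $j>i$ are unchanged, $\phi_i$
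increases by at most $t$, and the numbers $\phi_j$ with $j<i$ do not increase.
Since $\sum_{j\ge J}\phi_j=\theta_J$ does not decrease, the total decrease over
$J\le j<i$ is at most $t$.
\end{proof}

We can now rebuild a test function.

\begin{theorem}\label{t.pointwise}
Let $(X,d)$ be a metric space, let $u\colon X\to\R$ be continuous, and let $g$ be
a pointwise gradient of $u$. Then there are a continuous function
$v\colon X\to[0,1]$ and Borel functions $h_k\colon X\to[0,\infty]$, $k\in\Z$, such that
\begin{itemize}
\item[\textup{(a)}] $v=0$ on $\{u\le0\}$ and $v=1$ on $\{u\ge1\}$,
\item[\textup{(b)}] $|v(x)-v(y)|\le d(x,y)^\beta(h_k(x)+h_k(y))$ whenever
$2^{-k-1}\le d(x,y)<2^{-k}$,
\item[\textup{(c)}] $\|(h_k(x))_k\|_{l^q}\le C(\beta,q)\,g(x)$ for all $x\in X$
and all $0<q\le\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $F_0=\{u\le0\}$, $F_1=\{u\ge1\}$ and $\delta=d^\beta$, which is a metric.
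For $j\in\Z$ let $r_j=2^{-j/\beta}$, so that $B(x,r_j)=\{y:\delta(x,y)<2^{-j}\}$.
Define
\begin{gather*}
L_j=\{g\le2^j\},\qquad
U_j=\bigl\{x: |u(y)-u(z)|\le\tfrac18\text{ for all }y,z\in B(x,r_j)\bigr\},\\
\varrho_j(x)=\min\{r_j,\dist(x,L_j\cup U_j)\},\qquad
a_j(x)=2^{j+5}\varrho_j(x)^\beta,\qquad
V_j=\Bigl\{x:\sum_{i\ge j}a_i(x)<1\Bigr\}.
\end{gather*}
The functions $\varrho_j$ are $1$-Lipschitz, and
\begin{equation}\label{e.support}
\varrho_j(x)>0\quad\text{implies}\quad 2^j<g(x).
\end{equation}
Since $u$ is continuous, every point has a neighborhood that is contained in
$U_j$ for all large $j$. For these $j$ we have $\varrho_j=0$ in that neighborhood.

\smallskip
\emph{Step 1: separation.} We claim that
\begin{equation}\label{e.separation}
d(x,y)\ge r_{j+5}\qquad\text{for all }x\in V_j\cap F_0\text{ and }y\in V_j\cap F_1.
\end{equation}
Put $\gamma=2^{-5}$, and let $x,y\in V_j$ satisfy $\delta(x,y)<\gamma2^{-j}$.
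We have to show that $|u(x)-u(y)|<1$.

For $i\ge j$ we have $a_i(x)<1$, and therefore $\varrho_i(x)=\dist(x,L_i\cup U_i)$.
Hence we can choose $x_i\in L_i\cup U_i$, $i\ge j$, such that $x_i=x\in U_i$ for
all large $i$ and
\begin{equation}\label{e.chain}
\sum_{i\ge j}2^i\delta(x,x_i)<\gamma.
\end{equation}
Choose points $y_i$ for $y$ in the same way. If $x_j\in U_j$, then
$x,y\in B(x_j,r_j)$ and $|u(x)-u(y)|\le\frac18$. The same holds if $y_j\in U_j$.
So assume that $x_j,y_j\notin U_j$.

Let $m>j$ be the first index with $x_m\in U_m$. By \eqref{e.chain},
$\delta(x,x_{m-1})+\delta(x,x_m)<2\gamma2^{-m}$. Thus both $x$ and $x_{m-1}$
belong to $B(x_m,r_m)$, and $|u(x)-u(x_{m-1})|\le\frac18$.
Since $x_i\in L_i$ for $j\le i<m$, we also have
\[
|u(x_j)-u(x_{m-1})|
\le\sum_{i=j}^{m-2}3\cdot2^i\bigl(\delta(x,x_i)+\delta(x,x_{i+1})\bigr)\le5\gamma.
\]
Consequently $|u(x)-u(x_j)|\le\frac18+5\gamma$, and likewise
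$|u(y)-u(y_j)|\le\frac18+5\gamma$. Finally, $x_j,y_j\in L_j$ and
$\delta(x_j,y_j)<3\gamma2^{-j}$, so $|u(x_j)-u(y_j)|\le6\gamma$.
Altogether $|u(x)-u(y)|\le\frac14+16\gamma=\frac34$, and \eqref{e.separation} follows.

\smallskip
\emph{Step 2: the function $v$.} As $r_j\to\infty$ when $j\to-\infty$, inequality
\eqref{e.separation} shows that $V=\bigcap_jV_j$ cannot meet both $F_0$ and $F_1$.
Replacing $u$ by $1-u$ interchanges $F_0$ and $F_1$ and does not affect the sets
$V_j$. We may therefore assume that $V\cap F_1=\emptyset$, at the cost of
replacing $v$ by $1-v$ at the end.

Let $w_j(x)=\min\{1,\dist(x,V_j\cap F_0)/r_{j+5}\}$. Then $w_j=0$ on $V_j\cap F_0$,
and $w_j=1$ on $V_j\cap F_1$ by \eqref{e.separation}. Let $\theta_j(x)$ and
$\phi_j(x)$ be the numbers associated with the sequence $(a_i(x))_i$ in
Lemma~\ref{l.partition}, and set
\[
v(x)=\sum_{j\in\Z}\phi_j(x)\,w_{j+1}(x).
\]
We have $\sum_j\phi_j(x)=\lim_{j\to-\infty}\theta_j(x)\le1$, with equality if
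$x\notin V$. Moreover, by \eqref{e.phi}, if $\phi_j(x)>0$, then $\varrho_j(x)>0$ and
$x\in V_{j+1}$. It follows that $0\le v\le1$ and that (a) holds.

\smallskip
\emph{Step 3: the gradient.} Let $t=d(x,y)>0$. Then
\[
|w_{j+1}(x)-w_{j+1}(y)|\le\min\{1,t/r_{j+6}\}=2^{j+6}\omega(r_{j+6},t).
\]
Lemmas~\ref{l.partition} and~\ref{l.omega} now give
\begin{align*}
|v(x)-v(y)|&\le\sum_j|\phi_j(x)-\phi_j(y)|+\sum_j\phi_j(x)|w_{j+1}(x)-w_{j+1}(y)|\\
&\le\sum_j2^{j+6}\bigl|\varrho_j(x)^\beta-\varrho_j(y)^\beta\bigr|
+\sum_{j:\,\varrho_j(x)>0}2^{j+6}\omega(r_{j+6},t)
\le W(x,t)+W(y,t),
\end{align*}
where
\[
W(x,t)=\sum_{j:\,\varrho_j(x)>0}2^{j+6}\bigl(\omega(\varrho_j(x),t)+\omega(r_{j+6},t)\bigr).
\]
Near any given point only indices $j$ below some fixed bound occur in this sum.
Since $\omega(a,t)\le t^\beta$, the function $v$ is locally H\"older continuous.

The Borel functions $h_k(x)=2^{(k+1)\beta}W(x,2^{-k})$ satisfy (b), because $W$ is
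nondecreasing in $t$. If $0<q\le1$, then the subadditivity of $a\mapsto a^q$,
Lemma~\ref{l.omega} and \eqref{e.support} yield
\[
\sum_kh_k(x)^q\le C(\beta,q)\sum_{j:\,2^j<g(x)}2^{jq}\le C(\beta,q)\,g(x)^q.
\]
For $q>1$, claim (c) follows from the case $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.indep}]
The first inequality holds since $\|\cdot\|_{l^\infty}\le\|\cdot\|_{l^q}$.
Let $u$ be admissible for $(E,G)$, with a measurable pointwise gradient $g$.
The function $v$ from Theorem~\ref{t.pointwise} is also admissible, and
$|v|_{\dot M^\beta_{p,q}(\Omega)}\le C(\beta,q)\|g\|_{L^p(\Omega)}$.
The second inequality now follows from \eqref{e.single}.
\end{proof}

Theorem~\ref{t.indep} does not extend to $\beta=1$. Indeed, let $X=\R$, $\beta=1$,
$p\ge1$ and $q<\infty$, and let a continuous function $u$ have a fractional
gradient in $L^p(\R;l^q)$. Then $g_k\to0$ in $L^p$ as $k\to\infty$, so the
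difference quotients of $u$ tend to zero in $L^p$ and $u$ is constant. Thus
$\cp^1_{p,q}(\ol B,2B,\R)=\infty$, whereas $\cp^1_{p,\infty}(\ol B,2B,\R)<\infty$.

\section{Infimal potential and relative capacity}\label{s.infimal}

From now on $0<\beta\le1$ and $0<p<\infty$, unless otherwise stated.
The capacities will be compared through a potential in which infima take the
place of integral averages.

\begin{definition}
For $0<R\le\infty$ and $g\colon X\to[0,\infty]$, let
\[
J_Rg(x)=\beta\int_0^Rt^{\beta-1}\Bigl(\inf_{B(x,t)}g\Bigr)\,dt,\qquad x\in X.
\]
For $E\subset X$, let $\Gamma_R(E)$ be the infimum of $\int_Xg^p\,d\mu$ over all
measurable $g\ge0$ such that $J_Rg\ge1$ on $E$.
\end{definition}

The infimum of $g$ over $B(x,t)$ is the length of the set of those $\lambda>0$ for
which $t\le\dist(x,\{g\le\lambda\})$. By Tonelli's theorem,
\begin{equation}\label{e.layer}
J_Rg(x)=\int_0^\infty\min\bigl\{R,\dist(x,\{g\le\lambda\})\bigr\}^\beta\,d\lambda.
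\end{equation}
The integrand is nonincreasing in $\lambda$, and so
\begin{equation}\label{e.dyadic}
J_Rg\le\sum_{j\in\Z}2^j\rho_j^\beta,\qquad\text{where }
\rho_j(x)=\min\bigl\{R,\dist(x,\{g\le2^j\})\bigr\}.
\end{equation}
Another consequence of \eqref{e.layer} is that $J_rg\le J_Rg\le(R/r)^\beta J_rg$,
and hence
\begin{equation}\label{e.scale}
\Gamma_R(E)\le\Gamma_r(E)\le(R/r)^{\beta p}\,\Gamma_R(E),\qquad0<r\le R<\infty.
\end{equation}
If $B$ has radius $r$, then testing with $g=r^{-\beta}\one_{2B}$ gives
\begin{equation}\label{e.upperball}
\Gamma_r(\ol B)\le r^{-\beta p}\mu(2B).
\end{equation}

Scales larger than $r$ affect the capacity of a subset of $\ol B$ only through
the capacity of $\ol B$.

\begin{lemma}\label{l.local}
Let $B$ be a ball of radius $r\le R\le\infty$ and let $E\subset\ol B$. Then
\[
\Gamma_R(E)\le\min\{\Gamma_r(E),\Gamma_R(\ol B)\}\le4^p\,\Gamma_R(E).
\]
\end{lemma}

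\begin{proof}
The first inequality follows by monotonicity. For $x,y\in\ol B$ and $A\subset X$ we have
\[
\min\{R,\dist(x,A)\}\le\min\{R,\dist(y,A)\}+2\min\{r,\dist(x,A)\}.
\]
Since $\beta\le1$, formula \eqref{e.layer} gives $J_Rg(x)\le J_Rg(y)+2J_rg(x)$.
Thus, if $J_Rg\ge1$ on $E$, then either $J_Rg\ge\frac12$ on $\ol B$ or
$J_rg\ge\frac14$ on $E$. This proves the second inequality.
\end{proof}

The relative capacity obeys a formula of the same kind.

\begin{theorem}\label{t.relative}
Let $B$ be a ball of radius $r$, let $\Omega\supset2B$ be open, and let
$E\subset\ol B$ be compact. Then $\cp^\beta_{p,\infty}(E,2B,\Omega)\le4^p\,\Gamma_r(E)$,
and this remains true if only $\beta$-H\"older test functions are allowed. Moreover,
\[
\cp^\beta_{p,\infty}(E,2B,\Omega)\simeq
\min\bigl\{\Gamma_r(E),\ \cp^\beta_{p,\infty}(\ol B,2B,\Omega)\bigr\},
\]
with constants depending only on $\beta$ and $p$.
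\end{theorem}

\begin{proof}
Assume that $J_rg\ge1$ on $E$, and let $\rho_j$ be as in \eqref{e.dyadic} with $R=r$.
The functions $\tilde\rho_j=\min\{\rho_j,\dist(\cdot,X\setminus2B)\}$ are
$1$-Lipschitz and agree with $\rho_j$ on $\ol B$. The $\beta$-H\"older functions
\[
u_N=2\sum_{|j|\le N}2^j\tilde\rho_j^{\,\beta},\qquad N\in\N,
\]
vanish outside $2B$ and increase to a limit that is at least $2$ on $E$.
By compactness, $u_N>1$ on $E$ for some $N$. Since $\tilde\rho_j=0$ on $\{g\le2^j\}$,
\[
|u_N(x)-u_N(y)|\le2d(x,y)^\beta\sum_{2^j<\max\{g(x),g(y)\}}2^j
\le4d(x,y)^\beta(g(x)+g(y))
\]
for $x\ne y$. This proves the first claim. Together with monotonicity, it gives
the upper bound in the second claim.

For the lower bound, let $u$ be admissible for $(E,2B)$, with a measurable
pointwise gradient $g$ such that $\int_\Omega g^p\,d\mu<\infty$.
By considering $g+\varepsilon\one_{2B}$ and letting $\varepsilon\to0$ at the end,
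we may assume that $\ell=\inf_{2B}g>0$. Fix $z\in2B$ with $g(z)\le2\ell<\infty$.

Let $x\in\ol B$. For $i\ge0$, the ball $B(x,2^{-i}r)$ is contained in $2B$ and has
positive measure. Hence the infima $\ell_i$ of $g$ over these balls satisfy
$\ell\le\ell_0\le\ell_1\le\dots<\infty$. Choose $z_i\in B(x,2^{-i}r)$ with
$g(z_i)\le2\ell_i$, and put $z_{-1}=z$. Then $d(z_{i-1},z_i)\le4\cdot2^{-i}r$ and
$g(z_{i-1})+g(z_i)\le4\ell_i$. By the continuity of $u$,
\begin{equation}\label{e.repr}
|u(x)-u(z)|\le16\sum_{i\ge0}(2^{-i}r)^\beta\ell_i
\le\frac{16}{1-2^{-\beta}}\,J_r(g\one_{2B})(x).
\end{equation}
If $u(z)\le\frac12$, then \eqref{e.repr} shows that
$\Gamma_r(E)\le C(\beta,p)\int_{2B}g^p\,d\mu$.

Suppose that $u(z)>\frac12$. Let $\psi=(\frac12-u)_+$ and
$\eta=(1-\dist(\cdot,B)/r)_+$. In $2B$ we have
\[
\psi\le|u-u(z)|\le(4r)^\beta(g+2\ell)\le12r^\beta g.
\]
Also $|\eta(x)-\eta(y)|\le(d(x,y)/r)^\beta$. Thus, for $x\in2B$ and $y\ne x$,
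\begin{align*}
|\eta(x)\psi(x)-\eta(y)\psi(y)|&\le\psi(x)|\eta(x)-\eta(y)|+|\psi(x)-\psi(y)|\\
&\le13\,d(x,y)^\beta(g(x)+g(y)).
\end{align*}
As $\eta\psi=0$ outside $2B$, it follows that $28g$ is a pointwise gradient of
$2(u+\eta\psi)$. This function is admissible for $(\ol B,2B)$, and so
$\cp^\beta_{p,\infty}(\ol B,2B,\Omega)\le28^p\int_\Omega g^p\,d\mu$.
The two cases and \eqref{e.single} give the lower bound.
\end{proof}

\begin{corollary}\label{c.relative}
Let $\mu$ be doubling, and let a ball $B$ of radius $r$ satisfy \eqref{e.annulus}. Then
\begin{equation}\label{e.lowerball}
\cp^\beta_{p,\infty}(\ol B,2B,\Lambda B)\ge
2^{-p}(\Lambda+1)^{-\beta p}\kappa\,r^{-\beta p}\mu(B),
\end{equation}
and $\cp^\beta_{p,\infty}(E,2B,\Lambda B)\simeq\Gamma_r(E)$ for all compact
$E\subset\ol B$, with constants depending only on $c_\mu,\beta,p,\Lambda,\kappa$.
\end{corollary}

\begin{proof}
If $g$ is a pointwise gradient of a function admissible for $(\ol B,2B)$, then
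$g(x)+g(y)\ge((\Lambda+1)r)^{-\beta}$ for all $x\in B$ and $y\in\Lambda B\setminus2B$.
Hence $g\ge\frac12((\Lambda+1)r)^{-\beta}$ on all of $B$ or on all of
$\Lambda B\setminus2B$. This proves \eqref{e.lowerball}. The second claim follows from
Theorem~\ref{t.relative}, \eqref{e.upperball} and \eqref{e.lowerball}.
\end{proof}

\section{Comparison to potential capacity}\label{s.potential}

In this section $\mu$ is doubling and $1<p<\infty$. For $n\in\Z$ and a Borel
function $f\ge0$, let
\[
A_nf(x)=\int_{B(x,2^{-n})}\frac{f(y)}{\mu(B(y,2^{-n}))}\,d\mu(y).
\]
This differs from the average of $f$ over $B(x,2^{-n})$ by a factor of at most $c_\mu$.

\begin{definition}\label{d.Cap}
Let $0<R\le\infty$ and $0<q\le\infty$. For a sequence $f=(f_n)$ of nonnegative
Borel functions, let
\[
\Ha_{\beta,R}f=\sum_{n:\,2^{-n}\le R}2^{-n\beta}A_nf_n.
\]
For $E\subset X$ we set
\[
\Cp^\beta_{p,q}(E;R)=\inf\bigl\{\|f\|^p_{L^p(X;l^q)}:\Ha_{\beta,R}f\ge1\text{ on }E\bigr\},
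\qquad\Cp^\beta_{p,q}(E)=\Cp^\beta_{p,q}(E;2\diam(X)).
\]
\end{definition}

For $q\ge1$, the capacity $\Cp^\beta_{p,q}(E)$ is that of \cite[Definition~6.2]{LMV}.

\begin{theorem}\label{t.potential}
Let $0<q\le\infty$ and $0<R\le2\diam(X)$. Then
$\Cp^\beta_{p,q}(E;R)\simeq\Gamma_R(E)$ for all sets $E\subset X$,
with constants depending only on $c_\mu,\beta,p,q$.
\end{theorem}

\begin{proof}
Assume that $\Ha_{\beta,R}f\ge1$ on $E$, and let $g=M^*(\sup_nf_n)$. Then
$A_nf_n(x)\le c_\mu\inf_{B(x,t)}g$ for $0<t\le2^{-n}$. Integration against
$\beta t^{\beta-1}\,dt$ over $(2^{-n-1},2^{-n})$ and summation over $n$ give
$(1-2^{-\beta})\Ha_{\beta,R}f\le c_\mu J_Rg$. By the maximal function theorem,
\[
\Gamma_R(E)\le C\|g\|_{L^p(X)}^p\le C\|f\|_{L^p(X;l^\infty)}^p\le C\|f\|^p_{L^p(X;l^q)}.
\]

For the opposite inequality we may assume that $q\le1$. Let $g\in L^p(X)$ be
nonnegative with $J_Rg\ge1$ on $E$, and let $\rho_j$ be as in \eqref{e.dyadic}.
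If $R=\infty$, then $\mu(X)=\infty$ and the sets $\{g\le2^j\}$ are nonempty.
So in all cases $\rho_j$ is finite and $1$-Lipschitz. Define
\[
S_{j,n}=\{y:2^{-n}\le\rho_j(y)<5\cdot2^{-n}\},\qquad f_n=\sum_{j\in\Z}2^j\one_{S_{j,n}}.
\]
For a fixed $j$, a point $y$ belongs to at most three of the sets $S_{j,n}$, and to
none of them if $g(y)\le2^j$. Therefore
\[
\sum_nf_n(y)^q\le3\sum_{j:\,2^j<g(y)}2^{jq}\le C(q)\,g(y)^q.
\]
If $\rho_j(x)>0$, choose $n$ with $2\cdot2^{-n}\le\rho_j(x)<4\cdot2^{-n}$. Then
$2^{-n}\le R$ and $B(x,2^{-n})\subset S_{j,n}$, whence
$2^{-n\beta}A_n\one_{S_{j,n}}(x)\ge(4c_\mu)^{-1}\rho_j(x)^\beta$.
We multiply by $2^j$, sum over $j$ and use \eqref{e.dyadic} to obtain
$4c_\mu\Ha_{\beta,R}f\ge J_Rg\ge1$ on $E$. Thus
$\Cp^\beta_{p,q}(E;R)\le C\|g\|_{L^p(X)}^p$.
\end{proof}

It remains to compute the capacity of a ball. Integrals of the same form as
$T(x,r)$ govern the fractional capacities of annuli; see \cite{BBannuli,Agarwal}.

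\begin{lemma}\label{l.ball}
If $B=B(x,r)$, $r\le\diam(X)$ and $R=2\diam(X)$, then
$\Gamma_R(\ol B)\simeq T(x,r)^{1-p}$, with constants depending only on $c_\mu,\beta,p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t.potential} it suffices to estimate $\Cp^\beta_{p,p}(\ol B)$. Put
\begin{equation}\label{e.b}
b(t)=\biggl(\frac{t^{\beta p}}{\mu(B(x,t))}\biggr)^{1/(p-1)},
\end{equation}
$b_n=b(2^{-n})$ and $I=\{n\in\Z:r/2<2^{-n}\le R\}$. Since $\mu$ is doubling and
$R\ge2r$, we have $T(x,r)\simeq\sum_{n\in I}b_n$ and $b(r)\le CT(x,r)$.

Let $I'\subset I$ be finite and nonempty, and let $\Sigma=\sum_{n\in I'}b_n$. Take
$f_n=\Sigma^{-1}2^{n\beta}b_n\one_{B(x,3\cdot2^{-n})}$ for $n\in I'$, and $f_n=0$
otherwise. Then $\Ha_{\beta,R}f\ge c_\mu^{-1}$ on $\ol B$ and
$\sum_n\|f_n\|_{L^p(X)}^p\le c_\mu^2\Sigma^{1-p}$. Exhausting $I$ gives the upper bound.

Conversely, let $\Ha_{\beta,R}f\ge1$ on $B$. For $n\in I$, H\"older's inequality and
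doubling give $2^{-n\beta}A_nf_n\le Cb_n^{(p-1)/p}\|f_n\|_{L^p(X)}$ on $B$.
For $2^{-n}\le r/2$, Tonelli's theorem gives
\[
\frac1{\mu(B)}\int_BA_nf_n\,d\mu\le\frac1{\mu(B)}\int_{2B}f_n\,d\mu
\le C\mu(B)^{-1/p}\|f_n\|_{L^p(X)}.
\]
We average $\Ha_{\beta,R}f$ over $B$ and apply H\"older's inequality to the sum over $I$.
This yields
\[
1\le C\Bigl(b(r)+\sum_{n\in I}b_n\Bigr)^{(p-1)/p}\|f\|_{L^p(X;l^p)}
\le CT(x,r)^{(p-1)/p}\|f\|_{L^p(X;l^p)},
\]
and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The first formula in (a) is a combination of Theorems~\ref{t.indep},
\ref{t.relative} and~\ref{t.potential}. The second follows from
Theorem~\ref{t.potential} and Lemmas~\ref{l.local} and~\ref{l.ball}.
The first formula in (b) follows from Theorem~\ref{t.indep},
Corollary~\ref{c.relative} and Theorem~\ref{t.potential}, and together with (a) it
gives the second one.

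We turn to (c), with $b$ as in \eqref{e.b}. If \eqref{e.sigma} holds with
$\sigma>\beta p$, then $b(t)\le C(r/t)^{(\sigma-\beta p)/(p-1)}b(r)$ for
$r<t\le2\diam(X)$, and so $T(x,r)\le Cb(r)$. By Theorems~\ref{t.indep}
and~\ref{t.relative} and by \eqref{e.upperball},
\[
\cp^\beta_{p,q}(E,2B,\Lambda B)\le Cr^{-\beta p}\mu(B)=Cb(r)^{1-p}\le CT(x,r)^{1-p}.
\]
Hence (b) reduces to \eqref{e.LMV}.

Assume now that $X$ is complete and that \eqref{e.LMV} holds uniformly. We may take
$E=\ol B$. Then Theorem~\ref{t.potential}, Lemma~\ref{l.ball} and \eqref{e.lowerball}
give a constant $K$ such that $T(x,r)\le Kb(r)$ for all $x\in X$ and $r<\diam(X)/8$.
The function $T(x,\cdot)$ is thus finite and locally absolutely continuous, and
\[
\partial_rT(x,r)=-\frac{b(r)}r\le-\frac{T(x,r)}{Kr}
\]
for almost every such $r$. It follows that, for $r<t<\diam(X)/8$,
\[
b(t)\le CT(x,t)\le C(r/t)^{1/K}T(x,r)\le CK(r/t)^{1/K}b(r).
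\]
This is \eqref{e.sigma} with $\sigma=\beta p+(p-1)/K$, for $t<\diam(X)/8$.
For the remaining $t\le2\diam(X)$, apply it with $t/17$ in place of $t$ if $r<t/17$;
if $r\ge t/17$, it suffices to enlarge the constant.
\end{proof}

\section{Comparison to Hausdorff content}\label{s.content}

Here $\mu$ is doubling. For $s>0$, the content of codimension $s$ of a set $E$ is
\[
\Ha^{\mu,s}_r(E)=\inf\Bigl\{\sum_ir_i^{-s}\mu(B(x_i,r_i)):
E\subset\bigcup_iB(x_i,r_i),\ 0<r_i\le r\Bigr\}.
\]
We first record a lower bound that is valid for all $p>0$. The argument is the
usual one; compare with \cite[Theorem~4.6]{LMV}.

\begin{lemma}\label{l.content}
If $0<s<\beta p$, $0<r<\infty$ and $E\subset X$, then
$\Ha^{\mu,s}_r(E)\le C(c_\mu,\beta,p,s)\,r^{\beta p-s}\,\Gamma_r(E)$.
\end{lemma}

\begin{proof}
Let $J_rg\ge1$ on $E$ and put $\varepsilon=\beta-s/p$. For each $x\in E$ there is
$0<t_x\le r$ such that
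$t_x^\beta\inf_{B(x,t_x)}g\ge\frac{\varepsilon}{2\beta}(t_x/r)^\varepsilon$,
since otherwise $J_rg(x)\le\frac12$. Thus $t_x^{-s}\le Cr^{\beta p-s}g^p$ on
$B(x,t_x)$, and by doubling
\[
t_x^{-s}\mu(B(x,t_x))\le Cr^{\beta p-s}\int_{B(x,t_x/5)}g^p\,d\mu.
\]
It remains to apply the $5r$-covering lemma to the balls $B(x,t_x/5)$.
\end{proof}

For $p\le1$ one can take $s=\beta p$. Euclidean results of this kind are due to
Netrusov \cite{Netrusov}, and estimates of Haj{\l}asz--Triebel--Lizorkin capacities
by contents in metric spaces appear in \cite{KM}. The passage from weighted to
ordinary covers in the following proof is classical; see \cite[2.10.24]{Federer}.

\begin{theorem}\label{t.smallp}
Let $0<p\le1$ and $0<r<\infty$. Then $\Gamma_r(E)\simeq\Ha^{\mu,\beta p}_r(E)$ for all
compact sets $E$, with constants depending only on $c_\mu,\beta,p$.
Consequently, if $0<\beta<1$, $0<q\le\infty$, and a ball $B$ of radius $r$ satisfies
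\eqref{e.annulus}, then
\[
\cp^\beta_{p,q}(E,2B,\Lambda B)\simeq\Ha^{\mu,\beta p}_r(E)
\]
for all compact $E\subset\ol B$, with constants depending also on $q,\Lambda,\kappa$.
\end{theorem}

\begin{proof}
If balls $B_i$ of radii $r_i\le r$ cover $E$, then $g=\sup_ir_i^{-\beta}\one_{2B_i}$
satisfies $J_rg\ge1$ on $E$. Hence $\Gamma_r(E)\le c_\mu\Ha^{\mu,\beta p}_r(E)$.

Conversely, let $J_rg\ge1$ on $E$, and let $\rho_j$ be as in \eqref{e.dyadic} with $R=r$.
For each $j$, the $5r$-covering lemma gives disjoint balls
$B_{ji}=B(x_{ji},r_{ji})\subset\{g>2^j\}$, with $r_{ji}=\rho_j(x_{ji})/15>0$,
such that the balls $5B_{ji}$ cover $\{\rho_j>0\}$. On $5B_{ji}$ we have
$\rho_j\le20r_{ji}$. Put $c_{ji}=2^{jp}(20r_{ji})^{\beta p}$. Since $p\le1$,
\[
1\le\sum_j2^{jp}\rho_j^{\beta p}\le\sum_{j,i}c_{ji}\one_{5B_{ji}}\qquad\text{on }E.
\]
By compactness, the last sum exceeds $\frac12$ on $E$ already when it is restricted
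to a finite set $P$ of indices. For a large $N\in\N$ there are integers $m_{ji}$ with
$2Nc_{ji}\le m_{ji}\le3Nc_{ji}$, $(j,i)\in P$. Form a list in which $5B_{ji}$ occurs
$m_{ji}$ times. It covers each point of $E$ at least $N$ times.

From any finite list of balls, a greedy choice in the order of decreasing radii
produces disjoint members whose triples cover the union of the list. Deleting these
members lowers the covering multiplicity by at most one at each point.
We can therefore perform the selection $N$ times, and each time the triples of the
selected balls cover $E$. Since $15r_{ji}\le r$, we obtain
\[
N\Ha^{\mu,\beta p}_r(E)\le\sum_{(j,i)\in P}m_{ji}\frac{\mu(15B_{ji})}{(15r_{ji})^{\beta p}}
\le CN\sum_j2^{jp}\mu(\{g>2^j\})\le CN\int_Xg^p\,d\mu.
\]
This proves the first claim. The second follows from it by Theorem~\ref{t.indep}
and Corollary~\ref{c.relative}.
\end{proof}

\section{Capacity density}\label{s.density}

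In this last section $X$ is complete, $\mu$ is doubling, $1<p<\infty$, and
$E\subset X$ is closed. We fix $0<r_0\le\infty$ and write $\mathcal B$ for the
family of all balls $B(x,r)$ with $x\in E$ and $0<r<r_0$.

The plan is as follows. Since $p>1$, a logarithmic test function shows that a set
of large capacity has an unusually large packing at one of finitely many scales.
We then iterate, allowing the scale to depend on the ball. Cantor type
constructions are used in this context in \cite{Lewis} and
\cite[Lemma~5.1]{Lehrback}, and similar selections of scales occur in the study of
lower dimension and microsets \cite{FHKY,BOR}.

\begin{lemma}\label{l.packing}
Assume that there is $c_0>0$ such that
\begin{equation}\label{e.gdensity}
\Gamma_r(E\cap\ol B)\ge c_0\,r^{-\beta p}\mu(B)\qquad\text{for all }B=B(x,r)\in\mathcal B.
\end{equation}
Let $N>1/(\beta p)$ be an integer with $c_0c_\mu^{-3}(1-2^{-\beta})^pN^{p-1}\ge2$,
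and put $s=\beta p-1/N$. Then every $B=B(x,r)\in\mathcal B$ contains finitely many
disjoint balls $B_i\in\mathcal B$ of a common radius $t\in[2^{-N}r,r/2]$ such that
\[
\sum_it^{-s}\mu(B_i)\ge r^{-s}\mu(B).
\]
\end{lemma}

\begin{proof}
Let $K=E\cap\ol{B(x,r/2)}$, $K(t)=\{y:\dist(y,K)<t\}$ and $t_k=2^{-k}r$. Define
\[
g=\max_{1\le k\le N}t_k^{-\beta}\one_{K(t_k)}.
\]
For $y\in K$ we have
$J_{r/2}g(y)\ge\sum_{k=1}^N(t_k^\beta-t_{k+1}^\beta)t_k^{-\beta}=N(1-2^{-\beta})$.
Hence, by \eqref{e.gdensity},
\[
c_0c_\mu^{-1}r^{-\beta p}\mu(B)\le\Gamma_{r/2}(K)
\le N^{-p}(1-2^{-\beta})^{-p}\sum_{k=1}^Nt_k^{-\beta p}\mu(K(t_k)).
\]
By the choice of $N$, there is $t\in\{t_1,\dots,t_N\}$ with
$t^{-\beta p}\mu(K(t))\ge2c_\mu^2\,r^{-\beta p}\mu(B)$.

Let $\{x_i\}$ be a maximal subset of $K$ with mutual distances at least $2t$.
It is finite, since $K$ is compact. The balls $B_i=B(x_i,t)$ are disjoint and
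contained in $B$, and the balls $3B_i$ cover $K(t)$. Thus
$\sum_it^{-\beta p}\mu(B_i)\ge2r^{-\beta p}\mu(B)$. The claim follows upon
multiplying by $t^{1/N}\ge r^{1/N}/2$.
\end{proof}

\begin{lemma}\label{l.tree}
Under the assumptions of Lemma~\ref{l.packing}, every $B=B(x,r)\in\mathcal B$ satisfies
\[
\Ha^{\mu,s}_r(E\cap\ol B)\ge2^{-Ns}c_\mu^{-2}\,r^{-s}\mu(B).
\]
\end{lemma}

\begin{proof}
For a ball $Q$ of radius $r_Q$, write $H(Q)=r_Q^{-s}\mu(Q)$. Repeated use of
Lemma~\ref{l.packing} produces a tree of balls with root $B$. The children of a ball
$Q$ are disjoint, contained in $Q$ and centered in $E$, and their values of $H$ add up
to at least $H(Q)$. Give the root the mass $m(B)=H(B)$, and divide the mass of each
ball among its children in proportion to $H$. By induction, $m(Q)\le H(Q)$ for all
balls in the tree.

Consider a cover of $E\cap\ol B$ by balls $D_l$ of radii $R_l\le r$. By compactness we
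may assume that it is finite. Let $\mathcal S_l$ consist of those balls $Q$ in the
tree that meet $D_l$, satisfy $r_Q\le R_l$, and have no proper ancestor of radius at
most $R_l$. No member of $\mathcal S_l$ is an ancestor of another, so these balls are
disjoint. They are contained in $3D_l$, and their radii are at least $2^{-N}R_l$.
Therefore
\[
\sum_{Q\in\mathcal S_l}m(Q)\le(2^{-N}R_l)^{-s}\mu(3D_l)\le2^{Ns}c_\mu^2H(D_l).
\]
Take a generation of the tree in which all radii are less than $\min_lR_l$.
Each ball of this generation has its center in some $D_l$, and is then a member of
$\mathcal S_l$ or a descendant of one. The total mass of the generation is $H(B)$, so
\[
H(B)\le\sum_l\sum_{Q\in\mathcal S_l}m(Q)\le2^{Ns}c_\mu^2\sum_lH(D_l).\qedhere
\]
\end{proof}

We call a pair $(\beta,q)$ \emph{allowed} if $0<\beta<1$ and $0<q\le\infty$, or if
$\beta=1$ and $q=\infty$. For such pairs $\cp^\beta_{p,q}\simeq\cp^\beta_{p,\infty}$,
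by Theorem~\ref{t.indep}. Below we also permit $\Lambda=\infty$, in which case
$\Lambda B=X$.

\begin{theorem}\label{t.density}
Let $X$ be complete, $\mu$ doubling and $E\subset X$ closed. Let $1<p<\infty$ and
$2\le\Lambda\le\infty$, and let $(\beta,q)$ be allowed. Consider the following
conditions, each required for all $B=B(x,r)\in\mathcal B$ with constants independent
of $B$:
\begin{itemize}
\item[\textup{(i)}] $\cp^\beta_{p,q}(E\cap\ol B,2B,\Lambda B)\ge c\,r^{-\beta p}\mu(B)$
for some $c>0$,
\item[\textup{(ii)}] $\Cp^\beta_{p,q}(E\cap\ol B;r)\ge c\,r^{-\beta p}\mu(B)$
for some $c>0$,
\item[\textup{(iii)}] $\Ha^{\mu,s}_r(E\cap\ol B)\ge c\,r^{-s}\mu(B)$
for some $c>0$ and $0<s<\beta p$.
\end{itemize}
If $r_0\le\diam(X)$, then \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} is
equivalent to \textup{(iii)}. If, in addition, $\Lambda<\infty$ and the balls in
$\mathcal B$ satisfy \eqref{e.annulus} with a common $\kappa$, then all three
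conditions are equivalent.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.potential}, condition (ii) is equivalent to \eqref{e.gdensity}.
By Lemmas~\ref{l.tree} and~\ref{l.content}, so is (iii). The sets $E\cap\ol B$ are
compact, and hence (i) implies \eqref{e.gdensity} by Theorem~\ref{t.relative}.
Under \eqref{e.annulus} the converse follows from Corollary~\ref{c.relative}.
\end{proof}

In particular, the three conditions are equivalent in every complete connected space
with a doubling measure, for all $2<\Lambda<\infty$ and $r_0\le\diam(E)/8$.
In that case the right-hand sides of (i) and (iii) are comparable to the capacity and
the content of $\ol B$, which are the normalizations used in \cite{LMV}.
By \eqref{e.scale} and doubling, the validity of \eqref{e.gdensity} is not affected
when $r_0$ is multiplied by a constant, so the different ranges of radii in
\cite{LMV} make no difference.

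For self-improvement no connectedness is needed, because condition (i) itself
prevents the annuli from degenerating.

\begin{corollary}\label{c.improve}
In the setting of Theorem~\ref{t.density}, assume that \textup{(i)} holds with
$r_0=\diam(E)/8$. Then there are $0<s<\beta p$ and $\Lambda_0<\infty$ such that
\textup{(i)} holds, with the same $r_0$, for all parameters
$(\hat\beta,\hat p,\hat q,\hat\Lambda)$ for which $(\hat\beta,\hat q)$ is allowed,
$s/\hat\beta<\hat p<\infty$ and $\Lambda_0\le\hat\Lambda\le\infty$.
If $X$ is connected, every $\hat\Lambda>2$ can be used.
\end{corollary}

\begin{proof}
Let $B=B(x,r)\in\mathcal B$ and $M\ge8$. If $MB\setminus2B=\emptyset$, then $\one_{2B}$
is a $\beta$-H\"older admissible function, with the pointwise gradient
$((M-2)r)^{-\beta}\one_{2B}$. This contradicts (i) when $M$ is large. Hence we can fix
$M\ge8$ so that $MB\setminus2B\ne\emptyset$ for all $B\in\mathcal B$.

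For every $B=B(x,r)\in\mathcal B$ there is now a point $z$ with
$3r\le d(x,z)\le3Mr/2$. If $r<\diam(E)/12$, this follows by considering $\frac32B$.
Otherwise $8r<\diam(E)\le12r$, and $z$ can be found in $E$. Since
$B(z,r)\subset2MB\setminus2B$, doubling shows that the balls in $\mathcal B$ satisfy
\eqref{e.annulus} with $\Lambda_0=2M$ in place of $\Lambda$ and a common $\kappa$.
If $X$ is connected, this is true for any $\Lambda_0>2$.

Let $s$ be given by condition (iii) of Theorem~\ref{t.density}.
If $\hat\beta\hat p>s$, then Lemma~\ref{l.content} yields \eqref{e.gdensity} for the
parameters $\hat\beta$ and $\hat p$. The claim follows from Corollary~\ref{c.relative},
since the capacity does not decrease when $\hat\Lambda$ increases or $\hat q$ decreases.
\end{proof}

The density condition of Canto and V\"ah\"akangas \cite{CV} is (i) with $0<\beta\le1$,
$q=\Lambda=\infty$ and $r_0=\diam(E)/8$, except that their test functions are required
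to be $\beta$-H\"older. In the proofs above, (i) was applied only to the functions
$u_N$ from Theorem~\ref{t.relative} and to $\one_{2B}$, and these are $\beta$-H\"older.
Moreover, restricting the test functions can only increase the capacity.
Thus Corollary~\ref{c.improve} holds for their capacity as well, and their condition
is open-ended in $\beta$ and $p$ in every complete space with a doubling measure.

We close by showing that the assumption $p>1$ cannot be dropped from
Theorem~\ref{t.main} or Theorem~\ref{t.density}.

\begin{example}
Let $X=\R$ with the Lebesgue measure, and let $0<\beta<1$, $0<p\le1$ and $\Lambda=4$.
Let $E\subset[0,1]$ be an Ahlfors regular Cantor set of dimension $1-\beta p$.
By Theorem~\ref{t.smallp}, $E$ satisfies (i) with $r_0=\diam(E)/8$, and
$\cp^\beta_{p,q}(E,2B,4B)>0$ for $B=B(0,1)$. However, $\Ha^{\mu,s}_r(E)=0$ for all
$s<\beta p$, so (iii) fails.

Moreover, if Definition~\ref{d.Cap} is read for $p\le1$, then $\Cp^\beta_{p,\infty}(E)=0$,
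although \eqref{e.sigma} holds with $\sigma=1>\beta p$.
For $p<1$, take $f_0=2\varepsilon^{-1}\one_{[1/2,1/2+\varepsilon]}$ and $f_n=0$ for
$n\ne0$, and let $\varepsilon\to0$. For $p=1$, let every $f_n$ be the characteristic
function of the $\varepsilon$-neighborhood of $E$, normalized in $L^1$. Then
$\|f\|_{L^1(\R;l^\infty)}=1$, while Ahlfors regularity gives
$2^{-n\beta}A_nf_n\simeq1$ on $E$ whenever $\varepsilon\le2^{-n}\le1$.
The potential is therefore at least $c\log(1/\varepsilon)$ on $E$, and we again let
$\varepsilon\to0$.
\end{example}

\end{document}
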